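\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\h}{\hat{h}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The quantitative dynamical Zhang inequality]{A determinant proof of the quantitative dynamical Zhang fundamental inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative fundamental inequality of Mavraki and Yap. It rests on one interpolation determinant, which is divisible by many copies of the Chow form. The same argument covers number fields and function fields of any transcendence degree and characteristic. It needs no Siegel lemma, no estimates for Hilbert functions and no prior form of Zhang's inequality. It also replaces the factors that were exponential in the dimension of the subvariety by quadratic ones.
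\end{abstract}

\maketitle

\section{Introduction}

Bogomolov-type problems ask which subvarieties of a dynamical system carry many points of small canonical height. A basic tool for them is Zhang's \emph{fundamental inequality} \cite{Zha95a,Zha95b}, which Gubler carried over to function fields \cite{Gub07,Gub08}.

Let $K$ be a number field, or the function field of a normal projective variety over an algebraically closed field of any characteristic. Let $\Phi$ be an endomorphism of $\bP^N_{\Kbar}$ of degree $d\ge2$, and let $X$ be a subvariety of dimension $r$. The inequality says that for $c<1/(r+1)$, the points of $X$ with $\h_\Phi(x)<c\,\h_\Phi(X)$ lie in a proper closed subset of $X$. For smaller $c$, Mavraki and Yap bounded the degree of such a subset.

Throughout, subvarieties are irreducible, and the degree of a closed set is the sum of the degrees of its components. We put $\lambda=\log(N+1)$ if $K$ is a number field, and $\lambda=0$ otherwise.

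\begin{theorem}[{Quantitative fundamental inequality \cite[Theorem 1.1]{MY25}}]\label{thm:MY}
Let $N,d\ge2$ and $r\ge1$, and let $\Phi$ and $X$ be as above. The set
\[
\Bigl\{x\in X(\Kbar):\ \h_\Phi(x)<\frac{\h_\Phi(X)}{2(r+1)(4e)^{r+1}}\Bigr\}
\]
lies in a closed subset $Z\subsetneq X$ of degree at most
\[
3N(r+1)(\deg X)^2\left((2+6\lambda)(r+1)^2(4e)^{r+1}\,\frac{c_1h(\Phi)+c_2+c_0}{\h_\Phi(X)}+1\right)^{N+1}.
\]
Here $h(\Phi)$ is the Weil height of the coefficients of $\Phi$, $c_0=\frac72\lambda$ and $c_1=(N+1)d^N+1$. The constant $c_2$ is $(N+1)(d+1)^N(d^N+1)^{(N+1)(d+2)^N}$ for number fields and $0$ for function fields.
\end{theorem}

The set is empty if $\h_\Phi(X)=0$. Theorem \ref{thm:MY} has since been applied by Ji--Yap \cite{JY26} and by Lin--Lu--Yap \cite{LLY26}. Hultberg \cite{Hul26} obtained a related uniform statement by compactness, under a bigness hypothesis and without explicit bounds.

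We deduce Theorem \ref{thm:MY} from the following result for arbitrary polarized endomorphisms.

\begin{theorem}\label{thm:main}
Let $V\subset\bP^N_{\Kbar}$ be a projective variety, and let $\phi:V\to V$ satisfy $\phi^*O_V(1)\simeq O_V(d)$ with $d\ge2$. Suppose that $|\h_\phi-h|\le C$ on $V(\Kbar)$. Let $X\subset V$ be a subvariety of dimension $r\ge1$ with $\h_\phi(X)>0$. Then the set
\[
\Bigl\{x\in X(\Kbar):\ \h_\phi(x)\le\frac{\h_\phi(X)}{8(r+1)^2}\Bigr\}
\]
lies in a closed subset $Z\subsetneq X$ with
\[
\deg Z\le 2(r+1)(\deg X)^2\max\left\{1,\ \frac{10(r+1)^2\,d\,(C+2\lambda)}{\h_\phi(X)}\right\}^{r+1}.
\]
\end{theorem}

The proof in \cite{MY25} follows a plan of David--Philippon \cite{DP99}: apply a statement about the Weil height to an iterate of $X$, and pull back the resulting hypersurface. We keep this plan. In \cite{MY25}, the statement about the Weil height is quoted from \cite{DP99} for number fields. For function fields of curves it is derived from an absolute Siegel lemma, Chardin's bound for the geometric Hilbert function, and a lower bound for the arithmetic Hilbert function. In both cases one must verify an elimination-theoretic condition on the ideal of the iterate. The proof also uses Zhang's inequality itself, and it reaches higher transcendence degree through a generic curve.

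One determinant replaces all of these steps. The idea is easiest to see for an affine hypersurface $R(t)=0$. Suppose that every polynomial of degree less than $\delta$ that vanishes at the small points is a multiple of $R$. Evaluate the monomials of degree less than $\delta$ at a maximal independent set of small points. Then complete the matrix to a square one by evaluating them at indeterminate points $t^{(1)},\dots,t^{(M)}$. The determinant is nonzero and has small height. It is also divisible by $R(t^{(1)})\cdots R(t^{(M)})$, so $R$ has small height. In higher codimension, the Chow form takes the place of $R$.

This argument has several antecedents. Heath-Brown \cite[Theorem 4]{HB02} bounds the height of a plane curve through many small rational points by linear algebra. Walsh \cite{Wal15} uses the Bombieri--Vaaler theorem to exploit the situation in which all auxiliary forms are multiples of the equation. A different determinant, divisible by an eliminant form of higher degree, underlies the Hilbert function estimate of \cite{DP99,MY25}. What we add is the use of indeterminate rows together with the ordinary Chow form.

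\subsection{Structure of the article}
In \S\ref{sec:heights} we collect elementary facts on heights and Chow forms. The determinant argument is in \S\ref{sec:det}. In \S\ref{sec:dyn} we prove both theorems, and we show that the bound in Theorem \ref{thm:main} must depend on $d$. No result of \cite{MY25} or \cite{DP99} is used.

\section{Heights}\label{sec:heights}

\subsection{Heights of points and polynomials}
If $K$ is a function field, fix an ample class on the base variety. Every finite extension of $K$ carries absolute values $|\cdot|_v$ and weights $\omega_v>0$ satisfying the product formula $\sum_v\omega_v\log|a|_v=0$ for $a\ne0$, compatibly with further extensions \cite[\S\S1.3--1.4]{BG06}. For number fields the archimedean weights add up to $1$. Function fields have no archimedean places. We always work in a finite extension containing the data at hand. The Weil height is
\[
h(x)=\sum_v\omega_v\log\|x\|_v,\qquad \|x\|_v=\max_j|x_j|_v .
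\]
We write $h(a)=h([1:a])$, so that $\lambda=h(N+1)$.

Let $P$ be a nonzero polynomial in several variables. If $v$ is non-archimedean, let $L_v(P)$ be the largest absolute value of a coefficient, and let $m_v(P)=\log L_v(P)$. If $v$ is archimedean, let $L_v(P)$ be the sum of the absolute values of the coefficients, and let $m_v(P)$ be the mean of $\log|P|_v$ over the unit torus. Following Philippon \cite{Phi86}, put
\[
m(P)=\sum_v\omega_v\,m_v(P).
\]
This is unchanged when $P$ is multiplied by a nonzero constant. We write $h(P)$ for the Weil height of the vector of coefficients. The next lemma is classical.

\begin{lemma}\label{lem:mahler}
Let $P$ and $Q$ be nonzero polynomials over $\Kbar$.
\begin{enumerate}
\item We have $m(PQ)=m(P)+m(Q)$ and $m(P)\ge0$.
\item If $P$ is a linear form, then $m(P)\ge h(P)$.
\item Let $P$ be homogeneous of degree $D$ in each of $n$ groups of $N+1$ variables. Then $|m(P)-h(P)|\le nD\lambda$. If $P'\ne0$ is obtained from $P$ by substituting roots of unity for some variables, then $m(P')\le m(P)+nD\lambda$.
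\end{enumerate}
\end{lemma}

\begin{proof}
Additivity is Gauss's lemma at the non-archimedean places, and is clear at the others. Let $v$ be archimedean. For $p=\sum p_kz^k$ of degree at most $D$ in one variable, Jensen's formula gives $|p_k|_v\le\binom Dk\exp m_v(p)$. We apply this to one variable at a time, integrating the logarithm over the others.

First, we get $\log|c|_v\le m_v(P)$ whenever $c$ is the leading coefficient of $P$ for a lexicographic order. This also holds at the non-archimedean places, so $m(P)\ge0$ by the product formula. Every nonzero coefficient of a linear form is leading for some order, which gives (2).

Second, in the setting of (3), with groups of variables $(u_{i0},\dots,u_{iN})$, each coefficient of $P$ is bounded by $\exp m_v(P)$ times the corresponding coefficient of $\prod_i(u_{i0}+\dots+u_{iN})^D$. Hence
\[
m_v(P)\le\log L_v(P)\le m_v(P)+nD\log(N+1).
\]
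Now (3) follows, because $P$ has at most $(N+1)^{nD}$ terms and $m_v(P')\le\log L_v(P)$ at every place.
\end{proof}

\subsection{Heights of varieties}
Let $Y\subset\bP^N_{\Kbar}$ be a subvariety of dimension $r$ and degree $D$. \textbf{From now on $n=r+1$.} Let $u=(u_{ij})$ be an $n\times(N+1)$ matrix of indeterminates, whose rows $u_0,\dots,u_r$ we regard as linear forms on $\bP^N$.

The \emph{Chow form} $R_Y(u)$ is the irreducible polynomial that vanishes exactly when $u_0,\dots,u_r$ have a common zero on $Y$. It is homogeneous of degree $D$ in each row, and it is unchanged when a multiple of one row is added to another \cite[Chapter I]{Sam55}. We set
\[
\mu(Y)=m(R_Y)/D.
\]

Write $u=(t\,|\,w)$, where $t=(t_0,\dots,t_r)$ is the first column. The total degree of $R_Y$ in $t$ satisfies
\begin{equation}\label{eq:degt}
\deg_tR_Y(t,w)\le D.
\end{equation}
Indeed, in the matrix $(st\,|\,w)$, subtract $t_i/t_0$ times row $0$ from row $i$ for each $i\ge1$. The scalar $s$ then occurs only in row $0$, so $R_Y(st,w)$ has degree at most $D$ in $s$.

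The next lemma is the easy half of the theorem of successive minima. We give the usual proof by linear sections; compare \cite[Lemma 4.2]{MY25}.

\begin{lemma}\label{lem:dense}
The points $y\in Y(\Kbar)$ with $h(y)\le\mu(Y)+n\lambda$ are Zariski dense in $Y$.
\end{lemma}

\begin{proof}
Let $W\subsetneq Y$ be closed. General linear forms $a_1,\dots,a_r$ have finitely many common zeros on $Y$, and none on $W$. Since $\Kbar$ contains infinitely many roots of unity, we may take all their coefficients to be roots of unity. The form $R_Y(u_0,a_1,\dots,a_r)$ vanishes exactly when $u_0$ vanishes at one of these zeros. Up to a nonzero constant it therefore equals $\prod_{j=1}^Du_0(y_j)$, with all $y_j\in Y\setminus W$. Lemma \ref{lem:mahler} gives $\sum_jh(y_j)\le m(R_Y)+nD\lambda$, so some $y_j$ satisfies the bound.
\end{proof}

\section{David--Philippon's inequality for the Weil height: a determinant proof}\label{sec:det}

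This section proves the following statement, which takes the place of \cite[Corollaire 4.12]{DP99} and \cite[Theorem 3.1]{MY25}.

\begin{theorem}\label{thm:det}
Let $Y\subset\bP^N_{\Kbar}$ be a subvariety of dimension $r=n-1$ and degree $D$. Let $\eta\ge0$, and let $S\subset Y(\Kbar)$ be a set of points of Weil height at most $\eta$. Suppose that every form of degree $\delta=2nD$ that vanishes on $S$ also vanishes on $Y$. Then
\[
\mu(Y)\le2n(\eta+2\lambda).
\]
\end{theorem}

\subsection{Construction of the determinant}
Write $R=R_Y$. After permuting the coordinates, we may assume that $Y\not\subset\{x_0=0\}$. Let $Y_0$ and $S_0$ be the parts of $Y$ and $S$ where $x_0\ne0$, and normalize their points by $x_0=1$. Then:
\begin{itemize}
\item[$(*)$] \emph{A polynomial in $\Kbar[x_1,\dots,x_N]$ of degree less than $\delta$ that vanishes on $S_0$ also vanishes on $Y_0$.}
\end{itemize}
Indeed, its homogenization of degree $\delta$ is divisible by $x_0$, and so vanishes on all of $S$.

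Let $E=\Kbar(w)$. For $x=(1,x_1,\dots,x_N)$, define $\tau(x)\in E^n$ by
\[
\tau_i(x)=-(u_{i1}x_1+\dots+u_{iN}x_N),\qquad 0\le i\le r.
\]
The equation $t=\tau(x)$ says that all rows of $(t\,|\,w)$ vanish at $x$. In particular,
\begin{equation}\label{eq:vanish}
R(\tau(x),w)=0\qquad\text{for all }x\in Y_0.
\end{equation}

There are $T=\delta(\delta+1)\cdots(\delta+r)/n!$ monomials in $t$ of degree less than $\delta$. Let $\nu(t)$ be the row vector that lists them. Choose $x^{(1)},\dots,x^{(H)}\in S_0$ such that the vectors $\nu(\tau(x^{(j)}))$ form a basis of the $E$-span of $\{\nu(\tau(x)):x\in S_0\}$. Put $M=T-H$.

The number $M$ is the dimension of the space of polynomials in $E[t]$ of degree less than $\delta$ that vanish on $\tau(S_0)$. By \eqref{eq:degt} and \eqref{eq:vanish}, this space contains $RQ$ for every $Q\in E[t]$ of degree less than $\delta-D$. Hence
\begin{equation}\label{eq:count}
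\frac MT\ge\prod_{i=0}^r\Bigl(1-\frac D{\delta+i}\Bigr)\ge1-\frac{nD}\delta=\frac12,
\qquad\text{so}\qquad H\le\frac T2\le M.
\end{equation}

Take $M$ new $n$-tuples of indeterminates $t^{(1)},\dots,t^{(M)}$. Let $\Delta\in\Kbar[w,t^{(1)},\dots,t^{(M)}]$ be the determinant of the $T\times T$ matrix with rows
\[
\nu(\tau(x^{(1)})),\ \dots,\ \nu(\tau(x^{(H)})),\qquad \nu(t^{(1)}),\ \dots,\ \nu(t^{(M)}).
\]
Since $E$ is infinite, the vectors $\nu(a)$ with $a\in E^n$ span $E^T$. So some $M$ of them complete the first $H$ rows to a basis, and therefore $\Delta\ne0$.

\subsection{Divisibility by the Chow form}

\begin{lemma}\label{lem:div}
The product $\prod_{k=1}^MR(t^{(k)},w)$ divides $\Delta$.
\end{lemma}

\begin{proof}
Fix $k$ and substitute $t^{(k)}=\tau(x)$ in $\Delta$. The result is a polynomial in $w$ and the other $t^{(l)}$, whose coefficients are polynomials in $x$ of degree less than $\delta$. These coefficients vanish for $x\in S_0$, because the new row then lies in the span of the first $H$ rows. By $(*)$, they vanish for all $x\in Y_0$.

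Thus $\Delta$ vanishes whenever the rows of $(t^{(k)}\,|\,w)$ have a common zero on $Y_0$. Such matrices are dense in the hypersurface $R=0$. Indeed, that hypersurface is the image of
\[
\{(y,u):\ y\in Y,\ u_0(y)=\dots=u_r(y)=0\},
\]
which is a vector bundle over $Y$ and hence irreducible. So the irreducible polynomial $R(t^{(k)},w)$ divides $\Delta$. By \eqref{eq:vanish}, $R$ really involves $t$, so these $M$ irreducible factors are pairwise non-proportional.
\end{proof}

\subsection{The height of the determinant}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Note that $\|x^{(j)}\|_v\ge1$ for all $j$ and $v$. If $v$ is non-archimedean, expanding the determinant gives
\[
m_v(\Delta)\le\delta\sum_{j=1}^H\log\|x^{(j)}\|_v .
\]
Let $v$ be archimedean, and let all variables lie on the unit circle. For $j\le H$, the entries of row $j$ have modulus at most $(N\|x^{(j)}\|_v)^\delta$. The other entries have modulus $1$. We apply Hadamard's inequality, and then use $T\le(n+1)^\delta\le(N+2)^\delta$ and \eqref{eq:count}:
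\[
|\Delta|_v\le T^{T/2}N^{\delta H}\prod_{j=1}^H\|x^{(j)}\|_v^\delta
\le\bigl(N(N+2)\bigr)^{\delta M}\prod_{j=1}^H\|x^{(j)}\|_v^\delta .
\]
Since $N(N+2)\le(N+1)^2$, summing over all places gives $m(\Delta)\le\delta H\eta+2\delta M\lambda$. By Lemma \ref{lem:div} and Lemma \ref{lem:mahler}(1),
\[
M\,m(R)\le m(\Delta)\le\delta M(\eta+2\lambda).
\]
Dividing by $MD$ proves the theorem.
\end{proof}

\section{The quantitative fundamental inequality}\label{sec:dyn}

\subsection{Canonical heights}
Let $V$, $\phi$, $d$ and $C$ be as in Theorem \ref{thm:main}. The map $\phi$ is finite, because $\phi^*O_V(1)$ is ample. The canonical heights of a point $x$ \cite{CS93} and of a subvariety $Y$ of $V$ are
\begin{equation}\label{eq:limit}
\h_\phi(x)=\lim_{k\to\infty}\frac{h(\phi^k(x))}{d^k},\qquad
\h_\phi(Y)=\lim_{k\to\infty}\frac{\mu(\phi^k(Y))}{d^k}.
\end{equation}
Both are nonnegative, and both are multiplied by $d$ when $\phi$ is applied.

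The second formula is the standard limit description of Zhang's normalized height $\overline L_\phi^{\,\dim Y+1}\cdot Y/\deg Y$, which is the height in Theorem \ref{thm:MY}. Indeed, Zhang's height is multiplied by $d$ under $\phi$, and it differs from $h(R_Y)/\deg Y$ by an amount bounded independently of $Y$. See \cite{Zha95b} and \cite[Proposition 3.2.2, \S4.3]{BGS94} for number fields, and \cite{Gub97} and \cite[\S3]{Gub08} for function fields. By Lemma \ref{lem:mahler}(3), we may replace $h(R_Y)/\deg Y$ by $\mu(Y)$. These references serve only to identify the definitions, and we work with \eqref{eq:limit} alone.

The next lemma is modelled on \cite[Proposition 4.4]{MY25}, with Theorem \ref{thm:det} in place of Zhang's inequality.

\begin{lemma}\label{lem:compare}
Every subvariety $Y\subset V$ of dimension $n-1$ satisfies
\[
\h_\phi(Y)\le2n\bigl(\mu(Y)+n\lambda+C\bigr).
\]
\end{lemma}

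\begin{proof}
Put $\theta=\mu(Y)+n\lambda+C$. By Lemma \ref{lem:dense}, the points with $\h_\phi\le\theta$ are dense in $Y$. Their images under $\phi^k$ are dense in $\phi^k(Y)$ and have Weil height at most $d^k\theta+C$. Theorem \ref{thm:det} gives $\mu(\phi^k(Y))\le2n(d^k\theta+C+2\lambda)$. Divide by $d^k$ and let $k\to\infty$.
\end{proof}

\subsection{Proof of the inequality for polarized endomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\eta=\frac{\h_\phi(X)}{8n^2},\qquad A=\frac{10n^2(C+2\lambda)}{\h_\phi(X)},\qquad S=\{x\in X(\Kbar):\h_\phi(x)\le\eta\}.
\]
Let $\ell\ge0$ be the least integer such that $q=d^\ell$ exceeds $A$. Then $q\le\max\{1,dA\}$. The variety $Y=\phi^\ell(X)$ has dimension $r$, and $\deg Y\le q^r\deg X$ by the projection formula. The points of $\phi^\ell(S)$ have Weil height at most $q\eta+C$.

We claim that some form $Q$ of degree $2n\deg Y$ vanishes on $\phi^\ell(S)$ but not on $Y$. Otherwise Theorem \ref{thm:det} gives $\mu(Y)\le2n(q\eta+C+2\lambda)$. By Lemma \ref{lem:compare} and $n\ge2$, we then have
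\begin{align*}
q\,\h_\phi(X)=\h_\phi(Y)&\le4n^2q\eta+(4n^2+2n)C+10n^2\lambda\\
&\le\tfrac12q\,\h_\phi(X)+5n^2(C+2\lambda).
\end{align*}
This says that $q\le A$, a contradiction.

The pullback of $Q$ by $\phi^\ell$ is a nonzero section of $O_X(2nq\deg Y)$ that vanishes on $S$. By B\'ezout's theorem, its zero set $Z\subsetneq X$ satisfies
\[
\deg Z\le2nq\,\deg Y\,\deg X\le2nq^n(\deg X)^2\le2n(\deg X)^2\max\{1,dA\}^n.\qedhere
\]
\end{proof}

\subsection{Proof of the inequality for endomorphisms of $\bP^N$}
It remains to bound $C$ in terms of $h(\Phi)$. Such bounds follow from the resultant in a standard way, and Ingram \cite[Lemmas 5 and 6]{Ing22} made them explicit. We include a short derivation.

The resultant $\Res$ of $N+1$ forms of degree $d$ in $N+1$ variables is a homogeneous integer polynomial in their coefficients, of degree $\rho=(N+1)d^N$. It vanishes exactly when the forms have a common zero in $\bP^N$ \cite{Jou91}. For complex forms $G_0,\dots,G_N$ we have
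\begin{equation}\label{eq:sombra}
|\Res(G_0,\dots,G_N)|\le\prod_jL(G_j)^{d^N},
\end{equation}
where $L$ is the sum of the moduli of the coefficients \cite[Lemma 1.3]{Som04}. This inequality is needed only for the numerical value of $c_2$.

\begin{lemma}\label{lem:points}
Let $\Phi$ be an endomorphism of $\bP^N_{\Kbar}$ of degree $d\ge2$, and put
\[
\gamma=\rho\bigl(h(\Phi)+Nh(d+1)+h(4)\bigr).
\]
Then $|\h_\Phi-h|\le\gamma/(d-1)$ on $\bP^N(\Kbar)$.
\end{lemma}

\begin{proof}
By telescoping, it suffices to show that $|h(\Phi(x))-dh(x)|\le\gamma$. Let $F=(F_0,\dots,F_N)$ be forms defining $\Phi$, and put $a_v=\max_jL_v(F_j)$. Each $F_j$ has at most $(d+1)^N$ terms, so
\[
\sum_v\omega_v\log a_v\le h(\Phi)+Nh(d+1).
\]
The number $b_v=\|F(x)\|_v/\|x\|_v^d$ does not depend on the scaling of $x$, and
\[
\sum_v\omega_v\log b_v=h(\Phi(x))-dh(x).
\]
Since $0<b_v\le a_v$, the upper bound follows.

For the lower bound, fix $v$ and scale $x$ so that $\|x\|_v=1$ and some $x_i=1$. Consider
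\[
p(s)=\Res\bigl(F(z)-s\,z_i^dF(x)\bigr)=\sum_{k=0}^\rho p_ks^k .
\]
Then $p_0=\Res(F)\ne0$. Also $p(1)=0$, because for $s=1$ the forms vanish at $z=x$.

If $v$ is non-archimedean, then $|p_k|_v\le a_v^{\rho-k}b_v^k$. Since $p_0=-\sum_{k\ge1}p_k$, we get $|\Res(F)|_v\le a_v^{\rho-1}b_v$.

If $v$ is archimedean, then \eqref{eq:sombra} gives $|p(s)|_v\le(2a_v)^\rho$ on the circle $|s|=a_v/b_v$. Cauchy's estimate gives $|p_k|_v\le2^\rho a_v^{\rho-k}b_v^k$, and hence $|\Res(F)|_v\le4^\rho a_v^{\rho-1}b_v$.

The product formula for $\Res(F)$ now gives $\sum_v\omega_v\log b_v\ge-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MY}]
We may assume that $\h_\Phi(X)>0$. Apply Theorem \ref{thm:main} with $V=\bP^N$ and $C=\gamma/(d-1)$. Since $d/(d-1)\le2$, we have
\[
d(C+2\lambda)\le2(\gamma+d\lambda)\le2\bigl(c_1h(\Phi)+c_2\bigr).
\]
For function fields the second inequality holds because $\rho\le c_1$. For number fields we also use $d\lambda\le\rho$ and
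\[
\rho\bigl(N\log(d+1)+\log4+1\bigr)\le\rho(Nd+3)\le\rho(d+1)^N\le c_2 .
\]
So the points of $X$ with $\h_\Phi(x)\le\h_\Phi(X)/(8(r+1)^2)$ lie in a closed set $Z\subsetneq X$ with
\[
\deg Z\le2(r+1)(\deg X)^2\max\left\{1,\ 20(r+1)^2\,\frac{c_1h(\Phi)+c_2}{\h_\Phi(X)}\right\}^{r+1}.
\]
These points include those of Theorem \ref{thm:MY}, because $4(r+1)\le(4e)^{r+1}$. The degree bound is at most the stated one, because $2\le3N$, $20\le2(4e)^{r+1}$ and $r\le N$.
\end{proof}

\subsection{The dependence on $d$}
The factor $d$ in Theorem \ref{thm:main} comes from rounding $A$ up to a power of $d$. In Theorem \ref{thm:MY} it is absorbed by the denominator $d-1$ of Lemma \ref{lem:points}. The version for polarized systems in \cite[Theorem 4.11]{MY25} is printed without this factor, and Theorem \ref{thm:main} implies it once the factor is restored. The following example, which is not needed for the proofs above, shows that no bound in terms of $N$, $\deg X$ and $(C+\lambda)/\h_\phi(X)$ of the printed form can hold for a proper closed subset of $X$.

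\begin{example}
Let $K=\bQ$ and $d\ge18$. Let $X\subset\bP^2$ be the line $y=2x$, and let $\Phi$ be given by
\[
F(x,y,z)=(x^d,\ y^d-2^{d-1}yz^{d-1},\ z^d).
\]
The ratio $\|F(P)\|_v/\|P\|_v^d$ equals $1$ at the finite places. At the infinite places it lies between $4^{-d}$ and $4^d$, as one sees by distinguishing whether $\max\{|x|_v,|z|_v\}\ge\|P\|_v/4$. So we may take $C=4\log2$.

The point $P_a=[a:2a:1]$ of $X$ maps to $[a^d:2^d(a^d-a):1]$. For the $d$ solutions of $a^d=a$ this image is a fixed point, so $\h_\Phi(P_a)=0$. For every other $a$,
\[
d\log2\le h\bigl(2^d(a^d-a)\bigr)+h(a^d-a)\le2h(\Phi(P_a))+\log2 .
\]
Hence $\h_\Phi(P_a)\ge\frac1d\bigl(\frac{d-1}2\log2-C\bigr)\ge\frac14\log2$. Lemma \ref{lem:dense}, applied to the curves $\Phi^k(X)$, now gives $\h_\Phi(X)\ge\frac14\log2$. Thus $(C+\lambda)/\h_\Phi(X)$ stays bounded as $d\to\infty$, while the line $X$ contains $d$ points of canonical height zero.
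\end{example}

\end{document}
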